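\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ps}{\llbracket t\rrbracket}
\newcommand{\ls}{(\!(t)\!)}
\newcommand{\pp}{\langle p\rangle}

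\title{Syzygies of Higher Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Vishik's syzygies conjecture to the higher algebraic cobordism groups and prove it over any field, with the exponential characteristic inverted. In characteristic zero the result also covers singular schemes. The case of Levine--Morel cobordism of a smooth variety in characteristic zero is a theorem of Sechin.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of exponential characteristic $e$. Schemes are separated and of finite type over $k$. Let $\LL=\ZZ[1/e][x_1,x_2,\ldots]$ be the Lazard ring with $e$ inverted, graded so that $x_i$ has weight $-i$. The motivic cobordism of a scheme $X$ is the direct sum of the graded $\LL$-modules
\[ M_s(X)=\bigoplus_{n\in\ZZ} M_s^n(X),\qquad M_s^n(X)=\MGL^{2n-s,n}(X)[1/e]. \]
We call $n$ the weight. If $X$ is smooth and quasiprojective and $k$ has characteristic zero, then $M_0(X)$ is the algebraic cobordism ring $\Omega^*(X)$ of Levine and Morel \cite{LM,Levine}. The modules $M_s(X)$ with $s>0$ stand to it as the higher Chow groups stand to the Chow ring.

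Levine and Morel showed that $\Omega^*(X)$ is generated over $\LL$ in weights $\geq 0$. Vishik \cite{VishikLazard} showed that its relations are generated in weights $\geq1$. He conjectured that there is a free resolution whose $j$-th term is generated in weights between $j$ and $\dim X$, and Sechin \cite{Sechin} proved this. Both of these results depend on Vishik's symmetric operations \cite{VishikSym}, whose construction uses the geometric description of $\Omega^*$ and resolution of singularities. It does not apply to $s>0$, to singular schemes, or in positive characteristic. We prove the syzygy bounds in these three settings.

\begin{theorem}\label{thm-smooth}
Let $X$ be a smooth scheme of dimension $d$ over any field, let $s\geq0$, and put $h=\lfloor\log_2(d+s+1)\rfloor$. Then there is a resolution
\[ 0\longrightarrow F_h\longrightarrow\cdots\longrightarrow F_1\longrightarrow F_0\longrightarrow M_s(X)\longrightarrow 0 \]
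by graded free $\LL$-modules, where $F_j$ is generated in weights between $j$ and $d+s$.
\end{theorem}

The modules $F_j$ usually have infinite rank. The proof works for every finite motivic space, so descent carries the result over to singular schemes. It applies both to their motivic cobordism and to the operational cobordism ring $\Omega^*_{\mathrm{op}}$ of Gonz\'alez and Karu \cite{GKbiv}.

\begin{theorem}\label{thm-singular}
Let $X$ be any scheme of dimension $d$ over a field of characteristic zero.
\begin{enumerate}[(a)]
\item The conclusion of Theorem~\ref{thm-smooth} holds for $M_s(X)$, $s\geq0$. For $s<0$, there is a free resolution of length at most $\log_2(d+1)$ whose $j$-th term is generated in weights between $j+s$ and $d+s$.
\item The module $\Omega^*_{\mathrm{op}}(X)$ has a free resolution whose $j$-th term is generated in weights between $j$ and $d$.
\end{enumerate}
\end{theorem}

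The topological predecessors of these results are due to Quillen \cite{Quillen} and to Boardman, Johnson and Wilson \cite{BJW}. From Quillen we take the comparison between power operations and Landweber--Novikov operations. From Vishik we take the idea of dividing their difference by the reduced $p$-series, and from Sechin the use of the quotient to bound the weights of cyclic subquotients. The new difficulty is that in a group such as $M_s(X)$ this division is not unique. We show that the ambiguity lies in the divisible subgroup, and we control that subgroup by power operations in $p$-completed cobordism, one simplicial degree higher.

We obtain nothing at the prime $e$. Bachmann and Hopkins \cite{BHop} have recently proved the Hopkins--Morel isomorphism at this prime, but our power operations need $\mu_p$ to be \'etale.

\section{An Overview of Motivic Cobordism}

Let $\Lambda$ be either $\ZZ[1/e]$ or $\ZZ_{(p)}$ for a prime $p\neq e$. The Lazard ring $\LL$ and the groups $M_s$ are now taken with coefficients in $\Lambda$. Modules are graded and their elements are homogeneous. Unless another ring is indicated, $\Tor$ is taken over $\LL$.

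A pointed motivic space is \emph{finite} if it is built by finitely many homotopy pushouts from spaces $X_+$ with $X$ smooth. For such a space $\cX$ we define $M_s(\cX)$ using reduced cohomology, so that $M_s(X_+)=M_s(X)$. For $a,r\geq0$ we have
\begin{equation}\label{eq-shift}
M_0^{n+r}(S^a\wedge\GG_m^{\wedge r}\wedge\cX)=M_{a-r}^n(\cX).
\end{equation}
The module $M_0(\cX)$ is a commutative $\LL$-algebra, possibly without unit. Its product is zero if $\cX$ is an $S^1$-suspension. We write $T=S^1\wedge\GG_m$, and $\sigma\in M_0^1(T)$ for the suspension class.

We need the following three facts. The first two are the Hopkins--Morel theorem and consequences of the resulting slice spectral sequence \cite[\S\S7--8]{Hoyois}. For the third, see \cite[\S10]{NSO}.
\begin{itemize}
\item[(HM)] With coefficients in $\Lambda$, the quotient $\MGL/(x_1,x_2,\ldots)$ is the motivic Eilenberg--Mac Lane spectrum.
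\item[(Van)] If $X$ is smooth of dimension $d$, then $M_s^n(X)=0$ for $s<0$ and for $n>d+s$. Moreover, $M_0(\Spec k)=\LL$.
\item[(Rat)] The module $M_0(\cX)\otimes\QQ$ is free over $\LL\otimes\QQ$, and the natural map $M_0(\cX)\otimes_\LL\QQ\to H^{2*,*}(\cX,\QQ)$ is an isomorphism.
\end{itemize}
By (Van), if $\cX$ is finite, then $M_s(\cX)=0$ for $s\ll0$ and the weights of each $M_s(\cX)$ are bounded above. The graded Nakayama lemma holds for such modules. The motivic cohomology of $\cX$ vanishes in negative weights, and $H^{0,0}(\cX,\Lambda)$ is a free $\Lambda$-module of finite rank.

The Koszul filtration of the quotient in (HM) gives a spectral sequence whose first page consists of the Koszul complexes of the $x_i$ on the modules $M_s(\cX)$. Thus
\begin{equation}\label{eq-ss}
E^2_{j,s}=\Tor_j(M_s(\cX),\Lambda)^n\ \Longrightarrow\ H^{2n-j-s,n}(\cX,\Lambda),
\end{equation}
with differentials $E^r_{j,s}\to E^r_{j-r,s+r-1}$. It converges because $\cX$ is compact and both $j$ and $s$ are bounded below.

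For the rest of this section, $\Lambda=\ZZ_{(p)}$ and $k$ contains a primitive $p$-th root of unity.

\subsection{Landweber--Novikov Operations}

Let $F$ be the universal formal group law, $t$ a variable of weight $1$, and $[i]=[i]_F(t)$. Put
\[ \pp=[p]/t,\qquad w=\prod_{i=1}^{p-1}[i]=(p-1)!\,t^{p-1}+\cdots. \]
For a graded module $N$, the symbols $N\ps$ and $N\ls$ denote the graded modules of homogeneous power series and Laurent series. Note that $w$ is $t^{p-1}$ times a unit of $\LL\ps$.

The Landweber--Novikov operations $s_\alpha$ are stable operations in $\MGL$. The total operation $\sum_\alpha s_\alpha b^\alpha$ is multiplicative and sends a first Chern class $\xi$ to $\xi+\sum_{i\geq1}b_i\xi^{i+1}$. Here $s_0$ is the identity and the other $s_\alpha$ raise the weight. An element is \emph{primitive} if all $s_\alpha$ with $\alpha\neq0$ kill it. Define $\beta_i\in\LL\ls$ by
\[ \xi\prod_{i=1}^{p-1}(\xi+_F[i])=w\Big(\xi+\sum_{i\geq1}\beta_i\xi^{i+1}\Big), \]
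and for $x$ of weight $n$ put
\[ \St(x)=w^n\sum_\alpha s_\alpha(x)\beta^\alpha. \]
The sum is finite when the weights are bounded above. The result is a Laurent series of weight $pn$, and $\St$ is additive and multiplicative.

Let $v_m$ be the coefficient of $t^{p^m}$ in $[p]$, and let $I_m=(p,v_1,\ldots,v_{m-1})$ for $m\geq1$. The element $v_m$ can be taken as the polynomial generator of $\LL$ in weight $1-p^m$. In particular $\LL/I_m$ is a domain, and over it
\begin{equation}\label{eq-pseries}
\pp=v_mt^{p^m-1}+\text{higher powers of }t.
\end{equation}
By a theorem of Landweber \cite{Landweber}, the ideal $I_m$ is stable under the $s_\alpha$ and the primitive elements of $\LL/I_m$ form the ring $\FF_p[v_m]$. Hence a stable homogeneous ideal that strictly contains $I_m$ contains a power of $v_m$: an element of largest weight in its image in $\LL/I_m$ is primitive.

\subsection{Power Operations}

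Let $R$ be $\MGL_{(p)}$ or its $p$-completion. In the second case we write $\hat M_s$ in place of $M_s$. Consider the finite \'etale cover of ind-schemes
\[ f:E=\mathbb{A}^\infty\smallsetminus\{0\}\longrightarrow B=E/\mu_p. \]
The base $B$ is the complement of the zero section in $\lambda^{\otimes p}$, where $\lambda=\cO_{\PP^\infty}(-1)$, and $f_*\cO=\bigoplus_{i=0}^{p-1}\lambda^{\otimes i}$. With $t=c_1(\lambda)$, the Gysin sequence gives an exact sequence of $\LL\ps$-modules
\begin{equation}\label{eq-gysin}
0\to M_0(\cX)\ps/[p]\to R^{2*,*}(\cX\wedge B_+)\to\Ker\big([p]\text{ on }M_{-1}(\cX)\ps\big)\to0,
\end{equation}
in which the last map lowers weights by one. The same holds for $\hat M_s$.

Bachmann and Hoyois \cite[\S16, \S12]{BH} show that $\MGL$ is a normed spectrum, and that localization and completion at integers preserve this structure. Given $x\in R^{2n,n}(\cX)$, we pull it back to $E$, take its norm along $f$, restrict along the diagonal $\cX\to f_\otimes f^*\cX$ over $B$, and apply the Thom isomorphism for $n\cdot f_*\cO$. Norms commute coherently with base change, so this is done over $B$ itself and not only over its finite stages. We obtain the total power operation
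\[ P:R^{2n,n}(\cX)\longrightarrow R^{2pn,pn}(\cX\wedge B_+), \]
natural in $\cX$ and compatible with completion. It has the usual properties \cite[\S5.2, \S7.2, \S16]{BH}:
\begin{itemize}
\item[(Mult)] $P$ preserves internal and external products. The restriction of $P(x)$ to a rational point of $B$ is $x^p$.
\item[(Add)] $P(x+y)=P(x)+P(y)+\pp\,C(x,y)$, where $C$ is the integral polynomial $\big((x+y)^p-x^p-y^p\big)/p$.
\item[(Thom)] If $u$ is the Thom class of a vector bundle $V$, then $P(u)$ is $u$ times the Euler class of $\bigoplus_{i=1}^{p-1}V\otimes\lambda^{\otimes i}$. In particular $P(\sigma)=w\sigma$.
\end{itemize}
The distributive law for norms gives (Add) with the transfer $f_*(1)\in\LL\ps/[p]$ in place of $\pp$. This class is killed by $t$ and has constant term $p$, so it equals $\pp$.

The next lemma is the motivic form of Quillen's formula \cite{Quillen}.

\begin{lemma}\label{lem-quillen}
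Let $\cX$ be finite, $M=M_0(\cX)$, and $x\in M$.
\begin{enumerate}[(a)]
\item For $N\gg0$, the series $w^N\St(x)$ lies in $M\ps$ and represents $w^NP(x)$.
\item There are $\tilde P\in M\ps$ representing $P(x)$ and $\varphi\in M[t^{-1}]$ such that
\begin{equation}\label{eq-divide}
\St(x)=\tilde P+\pp\varphi.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By (Add), the operation $wP$ is additive. In (a) we may therefore multiply $x$ by an integer prime to $p$ and assume that it comes from $\MGL$. Let $n$ be its weight. Since $\cX$ is compact, for large $N$ the class $\sigma^Nx$ is the pull-back of the Thom class $u$ under a map from $T^{\wedge N}\wedge\cX$ to the Thom space of the tautological bundle of rank $N+n$ on a Grassmannian \cite[Theorem~5.2]{Voevodsky}. The definition of $\St$ and (Thom) show that $\St(u)$ is a power series representing $P(u)$. Pulling back, $\sigma^Nw^N\St(x)$ is a power series representing $\sigma^Nw^NP(x)$. This proves (a).

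The last term of (\ref{eq-gysin}) has no $w$-torsion, so (a) shows that $P(x)$ is represented by some $\tilde P\in M\ps$. Then $w^N(\St(x)-\tilde P)$ is a multiple of $[p]$, which gives (\ref{eq-divide}) with $\varphi\in M\ls$. The positive powers of $t$ in $\varphi$ contribute a multiple of $[p]$, and we absorb it into $\tilde P$.
\end{proof}

For $\cX=S^0$ the module $M=\LL$ is a domain, so $\tilde P$ and $\varphi$ are unique. For $a\in\LL$ we denote them by $P_a\in\LL\ps$ and $\Phi_a\in\LL[t^{-1}]$:
\begin{equation}\label{eq-coeff}
\St(a)=P_a+\pp\Phi_a,\qquad P_a\equiv a^p \pmod t.
\end{equation}

\subsection{Division by the $p$-Series}

Call an $\LL$-module \emph{extended} if it has the form $N'\otimes_{\LL'}\LL$, where $\LL'=\Lambda[x_1,\ldots,x_c]$ for some $c$ and $N'$ is an $\LL'$-module with weights bounded above. If $N$ is bounded above and $\Tor_0(N,\Lambda)$, $\Tor_1(N,\Lambda)$ are bounded below, then $N$ is extended. Indeed, it has a presentation with generators and relations in a finite range of weights, and only finitely many $x_i$ can occur in such a presentation.

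For a $\Lambda$-module $N$, let $N[p]$ be the kernel of $p$ and $N_{\mathrm{div}}$ the maximal divisible subgroup. Functors of abelian groups are applied to graded modules one weight at a time.

\begin{lemma}\label{lem-injective}
Let $N$ be extended, and let $G$ be one of the modules
\[ \Hom(\ZZ/p^\infty,N),\qquad \Ext(\ZZ/p^\infty,N),\qquad N_{\mathrm{div}}[p],\qquad N/N_{\mathrm{div}}. \]
Then multiplication by $\pp$ is injective on $G\ls$.
\end{lemma}

\begin{proof}
The fourth module embeds in the second, so consider one of the first three. In each weight, $N$ is a finite direct sum of components of $N'$, and additive functors preserve this decomposition. Hence $G=G'\otimes_{\LL'}\LL$, where $G'$ is obtained from $N'$ by the same functor. Each component $G'^n$ is a $\ZZ_p$-module, compatibly with the action of $\LL'$, and satisfies
\begin{equation}\label{eq-reduced}
\Hom(\ZZ[1/p],G'^n)=0.
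\end{equation}

Choose $m$ with $q=p^m-1>c$ and take $x_q=v_m$. Expand a nonzero $z\in G\ls$ in monomials $\mu$ in the variables $x_i$, $i>c$, $i\neq q$, with coefficients $z_\mu\in G'[v_m]\ls$. Choose $\mu$ of least polynomial degree with $z_\mu\neq0$. The coefficient of $\mu$ in $\pp z$ is $gz_\mu$, where $g$ is obtained from $\pp$ by setting these variables to zero. So it is enough to show that $g$ is injective on $G'[v_m]\ls$.

Put $y=v_mt^q$ and $A=\ZZ_p\llbracket x_1t,\ldots,x_ct^c\rrbracket$. Then $g\in A\llbracket y\rrbracket$, and modulo the maximal ideal of $A$ it equals $y+O(y^2)$. By Weierstrass preparation, $g$ is a unit times $y-a$, with $a$ in the maximal ideal of $A$. The constant term $a_0$ of $a$ lies in $p\ZZ_p$.

An element of $G'[v_m]\ls$ of weight $n$ is a series $\sum_{j\geq0}z_jy^j$ with $z_j\in G'\ls$ of weight $n$. The orders of the $z_j$ in $t$ have a common lower bound, because $G'$ is bounded above. Suppose that this series is nonzero and is killed by $y-a$, so that $z_{j-1}=az_j$ for $j\geq1$. Let $t^i$ be the lowest power of $t$ occurring in any $z_j$. The coefficients $z_{j,i}\in G'^{n-i}$ of $t^i$ satisfy $z_{j-1,i}=a_0z_{j,i}$. By (\ref{eq-reduced}) they are all zero, a contradiction.
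\end{proof}

\section{Proof of the main theorems}

For a prime $p$, put $\theta_0=0$ and $\theta_j=1+p+\cdots+p^{j-1}$. Given $b\geq0$, say that an $\LL$-module $N$ is \emph{$(p,b)$-regular} if
\[ \Tor_j(N,\FF_p)^n=0\qquad\text{whenever } n<j\text{ or }\theta_j>b. \]
This property depends only on $N\otimes\ZZ_{(p)}$, and it passes to extensions and direct summands. Both theorems will follow from the next statement.

\begin{proposition}\label{prop-main}
Let $\cX$ be a finite motivic space. Let $b\geq0$ be such that $M_0^n(\cX_K)=0$ for all $n>b$ and all finite separable extensions $K/k$. Then $M_0(\cX)$ is $(p,b)$-regular for every prime $p\neq e$.
\end{proposition}

Two lemmas turn regularity into free resolutions. The second is a version of the homological criterion in \cite{Sechin}.

\begin{lemma}\label{lem-integral}
Let $\cX$ be finite, and suppose that $M=M_0(\cX)$ is $(p,b)$-regular for all primes $p$ not invertible in $\Lambda$. Then $\Tor_j(M,\Lambda)^n=0$ for $n\leq j$, except that $\Tor_0(M,\Lambda)^0$ is a submodule of the free module $H^{0,0}(\cX,\Lambda)$. Moreover, $\Tor_j(M,\Lambda)=0$ if $j\geq1$ and $2^{j+1}-1>b$.
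\end{lemma}

\begin{proof}
In each of the stated ranges, $\Tor_{j+1}(M,\FF_p)^n=0$ for all these $p$. Thus $\Tor_j(M,\Lambda)^n$ is torsion free. Now apply (Rat).
\end{proof}

\begin{lemma}\label{lem-resolution}
Let $N$ be concentrated in weights $\leq b$. Suppose that $\Tor_0(N,\Lambda)^0$ is free over $\Lambda$ and that all other groups $\Tor_j(N,\Lambda)^n$ with $n\leq j$ vanish. Then $N$ has a free resolution whose $j$-th term is generated in weights between $j$ and $b$. If $h\geq1$ and $\Tor_j(N,\Lambda)=0$ for $j\geq h$, the resolution can be chosen of length at most $h$.
\end{lemma}

\begin{proof}
Choose a surjection $F_0\to N$, with $F_0$ free and generated in weights between $0$ and $b$, that is an isomorphism on $\Tor_0(-,\Lambda)^0$. Its kernel $N_1$ satisfies $\Tor_j(N_1,\Lambda)=\Tor_{j+1}(N,\Lambda)$ for $j\geq1$, and there is an exact sequence
\[ 0\to\Tor_1(N,\Lambda)\to\Tor_0(N_1,\Lambda)\to F_0\otimes_\LL\Lambda\to\Tor_0(N,\Lambda)\to0. \]
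So $\Tor_0(N_1,\Lambda)$ lies in weights $\geq1$. Its part of weight $1$ is free, being a submodule of a free $\Lambda$-module. After lowering all weights by one, $N_1$ therefore satisfies the hypotheses with $b-1$ in place of $b$, and we continue in the same way. Under the last assumption, the $h$-th syzygy $N_h$ has free $\Tor_0$ and zero $\Tor_1$. It is then free by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-smooth}]
By (Van) and (\ref{eq-shift}), Proposition~\ref{prop-main} applies to $S^s\wedge X_+$ with $b=d+s$. The two lemmas give the resolution. (If $h=0$, then $b=0$ and $F_1=0$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-singular}]
(a) Choose a cubical hyperresolution of $X$. This is a finite diagram of smooth schemes $X_\alpha$, and we may arrange that $\dim X_\alpha\leq d-|\alpha|+1$ \cite[Expos\'e~I]{GNPP}. Let $\cX$ be the homotopy colimit of the $X_{\alpha+}$. Since $\MGL$ satisfies descent for abstract blowups \cite{Cisinski}, we have $M_s(X)=M_s(\cX)$. The space $\cX$ is filtered with quotients that are wedges of the spaces $S^{|\alpha|-1}\wedge X_{\alpha+}$. By (Van), $M_s^n(\cX_K)=0$ for $n>d+s$ and every $K$. Now apply the proposition and the lemmas to $S^s\wedge\cX$ with $b=d+s$ if $s\geq0$, and to $\GG_m^{\wedge(-s)}\wedge\cX$ with $b=d$ if $s<0$.

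(b) Choose projective envelopes $X_0\to X$ and $X_1\to X_0\times_XX_0$, with $X_0$, $X_1$ smooth and quasiprojective and $\dim X_0=d$. Gonz\'alez and Karu deduce from their descent sequence \cite{GKdesc} that operational classes pull back injectively along a projective envelope $\tilde Y\to Y$, with image the equalizer of the two pull-backs to $\tilde Y\times_Y\tilde Y$. They also identify $\Omega^*_{\mathrm{op}}$ with $\Omega^*$ on smooth quasiprojective schemes \cite{GKbiv}. Let $\cY$ be the homotopy coequalizer of the two maps $X_{1+}\to X_{0+}$. Since $M_{-1}(X_0)=0$, we get an exact sequence
\[ 0\to\Omega^*_{\mathrm{op}}(X)\to M_0(X_0)\to M_0(X_1)\to M_{-1}(\cY)\to0. \]
Apply the proposition and Lemma~\ref{lem-integral} to $X_{1+}$ and to $\GG_m\wedge\cY$. For $j\geq0$, we find that $\Tor_{j+1}(M_0(X_1),\Lambda)$ and $\Tor_{j+2}(M_{-1}(\cY),\Lambda)$ both lie in weights $\geq j+2$. Hence
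\[ \Tor_j(\Omega^*_{\mathrm{op}}(X),\Lambda)^n\longrightarrow\Tor_j(M_0(X_0),\Lambda)^n \]
is injective for $n\leq j$. The hypotheses of Lemma~\ref{lem-resolution} hold for $M_0(X_0)$ with $b=d$, so they hold for $\Omega^*_{\mathrm{op}}(X)$.
\end{proof}

We turn to Proposition~\ref{prop-main}. Fix $p$ and take $\Lambda=\ZZ_{(p)}$ from now on. The extension $K=k(\mu_p)$ has degree prime to $p$, so the transfer makes $M_0(\cX)$ a direct summand of $M_0(\cX_K)$. We may thus assume that $\mu_p\subset k$. The argument has three parts:
\begin{enumerate}
\item Show that a module with a suitable symmetric operation is regular.
\item Construct such operations on the reduced part and on the divisible part of $M_0(\cX)$, assuming that $M_0(\cX)$ and $M_{-1}(\cX)$ are extended.
\item Show by induction on $s$ that all the modules $M_s(\cX)$ are extended.
\end{enumerate}

\subsection{Unstable Modules}

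Let $U$ be an $\LL$-module with weights bounded above. Suppose that it carries additive operations $s_\alpha$ of the usual weights, with $s_0$ the identity, that satisfy the Cartan formula for products with elements of $\LL$. Then $\St$ is defined on $U$. We call $U$ \emph{unstable} if it is also equipped with additive maps $\Phi$ from $U^n$ to the part of weight $pn$ in $U\ls/tU\ps$, such that for $a\in\LL$ and $x\in U$
\begin{itemize}
\item[(U1)] $\pp\,\Phi(x)=\St(x)$,
\item[(U2)] $\Phi(ax)=\Phi_a\St(x)+P_a\Phi(x)$.
\end{itemize}
Both equations are read modulo $tU\ps$. A submodule stable under the $s_\alpha$ and the coefficients of $\Phi$ is unstable, and so is the quotient by it. In particular $U[p]$ and $U/p$ are unstable. The next lemma is the analogue for such modules of Sechin's filtration theorem \cite{Sechin}.

\begin{lemma}\label{lem-cyclic}
A nonzero unstable module $U$ with $pU=0$ contains an unstable submodule isomorphic to $\LL/I_m$ for some $m\geq1$, generated in a weight $\geq\theta_m$.
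\end{lemma}

\begin{proof}
Call a nonzero $x\in U^n$ \emph{$m$-special} if it is primitive, $\Phi(x)=0$, $I_mx=0$, and $n\geq\theta_m$. For such an element (U2) reads
\begin{equation}\label{eq-special}
\Phi(ax)=\Phi_aw^nx.
\end{equation}
Thus $\LL x$ is an unstable submodule. The annihilator of $x$ is stable under the $s_\alpha$.

Let $x\neq0$ have the largest weight $n$ occurring in $U$. It is primitive, so $\St(x)=w^nx$. The coefficient of $t^i$ in $\Phi(x)$ has weight $pn-i$, and so it vanishes for $i<(p-1)n$. Since $pU=0$, the series $\pp\Phi(x)$ has no term of order $\leq(p-1)n$. But $w^nx$ has leading term $\pm xt^{(p-1)n}$. By (U1) we must have $n\geq1$, and then $\Phi(x)=0$. So $x$ is $1$-special.

Now let $x\in U^n$ be any $m$-special element. If its annihilator is $I_m$, we are done. Otherwise, by Landweber's theorem, there is a least $r\geq1$ with $v_m^rx=0$. We claim that $y=v_m^{r-1}x$ is $(m+1)$-special.

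Put $q=p^m-1$ and let $l\geq1$. Over the domain $\LL/I_m$ we have $\St(v_m^l)=w^{-lq}v_m^l$, and this series has a pole. Comparing leading terms in (\ref{eq-coeff}) with the help of (\ref{eq-pseries}) gives
\begin{equation}\label{eq-leading}
\Phi_{v_m^l}\equiv\pm v_m^{l-1}\,t^{-(l(p-1)+1)q}+\text{higher powers of }t\pmod{I_m}.
\end{equation}
By (\ref{eq-special}), the series $\Phi_{v_m^r}w^nx$ lies in $tU\ps$. Its leading coefficient is $\pm y\neq0$, so
\begin{equation}\label{eq-ineq}
(p-1)n-(r(p-1)+1)q>0.
\end{equation}
The weight of $y$ is $n'=n-(r-1)q$, and (\ref{eq-ineq}) says that $n'>pq/(p-1)=\theta_{m+1}-1$. If $r\geq2$, then (\ref{eq-leading}) for $l=r-1$ together with (\ref{eq-ineq}) shows that $\Phi(y)=0$; if $r=1$, then $y=x$. Finally, $y$ is primitive and $I_{m+1}y=0$. This proves the claim.

The process stops, because $\theta_m$ tends to infinity and the weights of $U$ are bounded above.
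\end{proof}

\begin{lemma}\label{lem-regular}
Let $N$ be an $\LL$-module in weights $\leq b$, such that $N[p]$ and $N/p$ admit structures of unstable modules. Then $N$ is $(p,b)$-regular.
\end{lemma}

\begin{proof}
Put $\bar\LL=\LL/p$. Consider $\LL/I_m$, generated in a weight $n$ with $\theta_m\leq n\leq b$. By the Koszul resolution, $\Tor_i^{\bar\LL}(\LL/I_m,\FF_p)$ has a basis indexed by the $i$-element subsets $J\subset\{1,\ldots,m-1\}$. The basis element for $J$ has weight
\[ n-\sum_{l\in J}(p^l-1)\ \geq\ i+1. \]
So this group lies in weights $\geq i+1$, and it vanishes if $\theta_{i+1}>b$. These two properties pass to extensions and increasing unions. By Lemma~\ref{lem-cyclic} and transfinite induction, they hold with $N[p]$ or $N/p$ in place of $\LL/I_m$. The change of rings sequence
\[ \Tor_{j-1}^{\bar\LL}(N[p],\FF_p)\longrightarrow\Tor_j(N,\FF_p)\longrightarrow\Tor_j^{\bar\LL}(N/p,\FF_p) \]
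is exact, and the lemma follows.
\end{proof}

\subsection{The Reduced Part}

Let $\cX$ be finite and let $M=M_0(\cX)$ lie in weights $\leq b$, where $b\geq0$. Put $D=M_{\mathrm{div}}$ and $Q=M/D$. Additive maps preserve divisible subgroups, so $D$ is an $\LL$-submodule and an ideal, and it is stable under the $s_\alpha$.

\begin{lemma}\label{lem-reduced}
Suppose that $M$ is extended. Suppose also that $\cX$ is an $S^1$-suspension, or that $M$ is generated in weights $\geq0$. Then $Q$ is $(p,b)$-regular.
\end{lemma}

\begin{proof}
For $x\in M$, choose a representative $\tilde P$ of $P(x)$ and $\varphi\in M\ls$ satisfying (\ref{eq-divide}). Let $\Phi(x)$ be the image of $\varphi$ in $Q\ls/tQ\ps$. For another choice $\tilde P+[p]z$ and $\varphi'$, we have $\pp(\varphi-\varphi'-tz)=0$. By Lemma~\ref{lem-injective}, the class $\Phi(x)$ is independent of the choice. We may therefore compute it with the representatives supplied by (Add) and (Mult). Modulo $tQ\ps$ this gives
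\begin{equation}\label{eq-rules}
\begin{aligned}
\pp\,\Phi(x)&=\St(x)-x^p,\\
\Phi(x+y)&=\Phi(x)+\Phi(y)-C(x,y),\\
\Phi(ax)&=\Phi_a\St(x)+P_a\Phi(x).
\end{aligned}
\end{equation}
Since $D$ is an ideal, each coefficient of $\Phi$ is additive on $D$. It vanishes there, because $Q$ has no nonzero divisible subgroup. The second rule now shows that $\Phi$ is defined on $Q$.

If $\cX$ is an $S^1$-suspension, then all products vanish. So $Q$ is unstable, and Lemma~\ref{lem-regular} applies.

In the other case, let $W^n\subset Q$ be the submodule generated by the elements of weight $\geq n$. Then
\[ Q=W^0\supset W^1\supset\cdots\supset W^{b+1}=0,\qquad W^nW^{n'}\subset W^{n+n'}. \]
Each $W^n$ is stable under the $s_\alpha$. If $x$ has weight $\geq n\geq0$, then the coefficients of $\Phi(x)$ have weights $\geq pn\geq n$. By (\ref{eq-rules}), $W^n$ is stable under $\Phi$, and $\Phi$ descends to $W^n/W^{n+1}$. For $n\geq1$ the product on this quotient is zero, so the quotient is unstable and hence $(p,b)$-regular.

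It remains to treat $Q/W^1$. Let $A$ be its part of weight zero. For $x\in A$ we have $\St(x)=x$, and $\Phi(x)$ is an element of $A$ with $p\Phi(x)=x-x^p$. By (\ref{eq-coeff}), $\Phi_p=1-p^{p-1}$. If $px=0$, then
\[ 0=\Phi(px)=(1-p^{p-1})x+p^p\Phi(x)=x+p^{p-1}(x-x^p)=x. \]
So $A$ is torsion free. The surjection $A\otimes_\Lambda\LL\to Q/W^1$ commutes with the $s_\alpha$ and is bijective in weight zero. If its kernel were nonzero, an element of largest weight in the kernel would be a primitive element of negative weight. There is no such element, because characteristic numbers detect the elements of $\LL$ and $A$ is flat over $\Lambda$. Thus $Q/W^1\cong A\otimes_\Lambda\LL$ is flat and generated in weight zero, and so it is $(p,b)$-regular.
\end{proof}

\subsection{The Divisible Part}

Multiplication by $\pp$ need not be injective on $D\ls$, so the construction above does not give an operation on $D$. We obtain one on $D[p]$ by writing it as a quotient of the completed cobordism of $S^1\wedge\cX$.

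\begin{lemma}\label{lem-divisible}
If $M_0(\cX)$ and $M_{-1}(\cX)$ are extended, then $D$ is $(p,b)$-regular.
\end{lemma}

\begin{proof}
Since $D/p=0$, by Lemma~\ref{lem-regular} it suffices to make $U=D[p]$ into an unstable module. For every $s$, the homotopy groups of a $p$-completion fit into an exact sequence
\begin{equation}\label{eq-completion}
0\to\Ext(\ZZ/p^\infty,M_s(\cX))\to\hat M_s(\cX)\to\Hom(\ZZ/p^\infty,M_{s-1}(\cX))\to0.
\end{equation}
It preserves weights and commutes with the actions of $\LL$ and of the $s_\alpha$, since these come from maps of spectra. Put
\[ N=\hat M_1(\cX)=\hat M_0(S^1\wedge\cX). \]
Taking $s=1$ and evaluating at $1/p$ gives a surjection $\rho:N\to U$. Its kernel is the sum of $pN$ and the image of $M_1(\cX)$. Indeed, evaluation at $1/p$ has kernel $p\Hom(\ZZ/p^\infty,M_0(\cX))$, and the cokernel of $M_1(\cX)\to\Ext(\ZZ/p^\infty,M_1(\cX))$ is divisible.

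Let $R$ be the completed spectrum. By (\ref{eq-completion}) for $s=0$ and Lemma~\ref{lem-injective}, multiplication by $[p]$ is injective on $\hat M_0(\cX)\ps$. The sequence (\ref{eq-gysin}) for $S^1\wedge\cX$ therefore becomes
\[ R^{2*,*}(S^1\wedge\cX\wedge B_+)=N\ps/[p]. \]
For $y\in N$, choose $\tilde P\in N\ps$ representing $P(y)$. We claim that for large $l$
\begin{equation}\label{eq-modp}
w^l(\St(y)-\tilde P)\in pN\ps+[p]N\ps.
\end{equation}
To see this, consider the cofiber sequence
\[ \cW=(S^1\cup_pe^2)\wedge\GG_m\wedge\cX\xrightarrow{\ \pi\ }S^2\wedge\GG_m\wedge\cX\xrightarrow{\ p\ }S^2\wedge\GG_m\wedge\cX. \]
The middle term is $T\wedge S^1\wedge\cX$. The identity of $\cW$ is stably killed by $p^2$, so $M_0(\cW)=\hat M_0(\cW)$. Thus Lemma~\ref{lem-quillen}(a) applies to $\pi^*(\sigma y)$. It shows that, for large $l$, the class $\sigma w^l(\St(y)-P(y))$ is killed by $\pi^*$. By the cofiber sequence smashed with $B_+$, this class is divisible by $p$. This proves (\ref{eq-modp}).

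Applying $\rho$ to (\ref{eq-modp}), we find $\varphi\in U\ls$ with
\[ \St(\rho y)=\rho\tilde P+\pp\varphi. \]
By Lemma~\ref{lem-injective}, the class $\Phi(y)$ of $\varphi$ modulo $tU\ps$ depends only on $y$. Products in $N$ vanish, so (Add) and (Mult) show, as in (\ref{eq-rules}), that $\Phi$ is additive and satisfies (U1) and (U2) with $\St(\rho y)$ in place of $\St(x)$. It vanishes on $pN$ because $pU=0$. If $y$ comes from $M_1(\cX)$, then by Lemma~\ref{lem-quillen}(b) we can choose $\tilde P$ with coefficients coming from $M_1(\cX)$. Then $\rho y=0$ and $\rho\tilde P=0$, so $\Phi(y)=0$. Hence $\Phi$ factors through $\rho$ and makes $U$ unstable.
\end{proof}

\subsection{Completion of the Proof of Proposition~\ref{prop-main}}

We show by induction on $s$ that $M_s(\cX)$ is extended and that each group $\Tor_j(M_s(\cX),\Lambda)$ has weights bounded below. For $s\ll0$ the module is zero.

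Assume the statement for all smaller indices, and consider the spectral sequence (\ref{eq-ss}). No differential leaves $E^r_{0,s}$ or $E^r_{1,s}$ for $r\geq2$. The differentials entering these terms come from subquotients of finitely many groups $\Tor_j(M_{s'}(\cX),\Lambda)$ with $s'<s$, and these vanish in sufficiently negative weights. So does the abutment. Hence $\Tor_0(M_s(\cX),\Lambda)$ and $\Tor_1(M_s(\cX),\Lambda)$ are bounded below, and $M_s(\cX)$ is extended.

Choose $a\geq1$ and $r\geq0$ with $a-r=s$, and let $\cY=S^a\wedge\GG_m^{\wedge r}\wedge\cX$. By (\ref{eq-shift}), the modules $M_0(\cY)$ and $M_{-1}(\cY)$ are shifts of $M_s(\cX)$ and $M_{s-1}(\cX)$, so they are extended. Since $\cY$ is an $S^1$-suspension, Lemmas~\ref{lem-reduced} and~\ref{lem-divisible} show that $M_0(\cY)$ is $(p,b')$-regular for some $b'$. By Lemma~\ref{lem-integral}, every $\Tor_j(M_s(\cX),\Lambda)$ is bounded below. This completes the induction.

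For $a=r=1$ the argument shows that $M_0(T\wedge\cX)$ is regular. Since $H^{0,0}(T\wedge\cX,\Lambda)=0$, Lemma~\ref{lem-integral} implies that this module is generated in weights $\geq1$. Equivalently, $M_0(\cX)$ is generated in weights $\geq0$. Now Lemmas~\ref{lem-reduced} and~\ref{lem-divisible} apply to $\cX$ itself. Both $D$ and $Q$ are $(p,b)$-regular, and therefore so is $M_0(\cX)$.
\qed

\end{document}
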